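\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\circledast}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability of Gaussian symmetrization]{The fractional Ornstein--Uhlenbeck equation and sharp dimension-free stability of Gaussian symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s\le1$ and let $u$ solve
$$\begin{cases}
(-\Delta+x\cdot\nabla)^su=f,&\hbox{in}~\Omega,\\
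u=0,&\hbox{on}~\partial\Omega,
\end{cases}$$
in an open set $\Omega\subset\R^n$ of Gaussian measure less than one. Feo, Stinga and Volzone showed that $u$ is less concentrated than the solution of the symmetrized problem in a half-space. We add to this comparison a remainder which is quadratic in the distance of $\Omega$ from a half-space and in the distance of $f$ from its Gaussian rearrangement. The datum is any square integrable function, and the constant depends only on the measure of $\Omega$. The exponents are optimal, as is the dependence on $s$ and on the mass at which the concentrations are compared. One consequence is the quadratic Gaussian Faber--Krahn inequality conjectured by Carbotti, Cito, La Manna and Pallara.
\end{abstract}

\maketitle

\section{Introduction}

This paper measures how much is gained when Gaussian symmetrization is applied to a Dirichlet problem for a fractional power of the Ornstein--Uhlenbeck (OU) operator $\cL=-\Delta+x\cdot\nabla$. The problem is
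\begin{equation}\label{P}
\begin{cases}
\cL^su=f,&\hbox{in}~\Omega,\\
u=0,&\hbox{on}~\partial\Omega,
\end{cases}\qquad 0<s\le1.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is open, its standard Gaussian measure $m=\gamma(\Omega)$ lies in $(0,1)$, and $f\in L^2(\Omega,\gamma)$. The power is taken in the spectral sense. In probabilistic terms, the OU process is first killed on leaving $\Omega$ and then subordinated.

Comparison with a symmetrized problem has been a standard source of sharp a priori bounds since the work of Talenti \cite{Tal} on the Laplacian. For many equations, parabolic ones among them, the natural form of the comparison is an inequality between mass concentrations, see \cite{ALT}. This is also the form obtained by di Blasio and Volzone \cite{dBV} for the fractional Dirichlet Laplacian.

In Gauss space balls are replaced by half-spaces. The case $s=1$ of \eqref{P} was treated in \cite{BBMP}. For $0<s<1$, Feo, Stinga and Volzone \cite[Theorem 3.1]{FSV} compared $u$ with the solution of
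\begin{equation}\label{Psym}
\begin{cases}
\cL^s\psi=f^\star,&\hbox{in}~\Omega^\star,\\
\psi=0,&\hbox{on}~\partial\Omega^\star,
\end{cases}
\end{equation}
where $\Omega^\star$ is a half-space of measure $m$ and $f^\star$ is the Gaussian rearrangement of $f$. In terms of decreasing rearrangements, their theorem is
\begin{equation}\label{FSV}
\int_0^ru^\rr\,d\rho\le\int_0^r\psi^\rr\,d\rho,\qquad 0<r\le m.
\end{equation}

For the Lebesgue measure the stability of such inequalities is now well developed. Brasco, De Philippis and Velichkov \cite{BDV} proved the Faber--Krahn and Saint-Venant inequalities with the optimal, quadratic, remainder. Guerra, Machado and Ramos \cite{GMR} recently found a level set proof with computable constants, and Goldman, Novaga and Ruffini \cite{GNR} obtained the fractional counterpart. A quantitative Talenti theorem with nonoptimal exponents appeared in \cite{ABMP}. The sharp one, for the Laplacian with bounded nonnegative data, is due to Acampora, Lamboley and Mazari-Fouquer \cite{ALM}. In this Euclidean theory the constants depend on the dimension.

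Much less is known in Gauss space. The isoperimetric inequality has a sharp dimension-free quantitative form, proved by Barchiesi, Brancolini and Julin \cite{BBJ} in terms of the barycentric asymmetry used by Eldan \cite{Eldan}. From it, Carbotti, Cito, La Manna and Pallara \cite{CCLP} derived a Faber--Krahn inequality for $\cL$ with the cube of the Fraenkel asymmetry as remainder, and conjectured that the cube can be replaced by the square. We know of no quantitative version of \eqref{FSV}.

Our main result, Theorem \ref{main}, is such a version in sharp form. Let $\omega$ be the direction of the Gaussian barycenter of $\Omega$, and let $\Omega_\omega$ and $f_\omega$ be the symmetrizations of $\Omega$ and $f$ in that direction. We prove that, for all $0<r\le m$,
\begin{equation}\label{intro}
\int_0^r(\psi^\rr-u^\rr)\,d\rho\ge
\frac{c(m)\,s\,r}{\big(1+\log\log(e/r)\big)^{1-s}}\cdot
\frac{\big(\|f\|_1\,\gamma(\Omega\triangle\Omega_\omega)+\min_\pm\|f\pm f_\omega\|_1\big)^2}{\|f\|_2},
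\end{equation}
where $c(m)>0$ is independent of $n$ and $s$. The hypotheses are those of \cite{FSV}: no regularity of $\Omega$ is needed, and $f$ may be unbounded and change sign. By contrast, quadratic $L^1$ stability with square integrable data fails for the Laplacian in dimensions two and three \cite{ALM}. The exponent $2$, the factor $s$ and the iterated logarithm in \eqref{intro} are all optimal. The conjecture of \cite{CCLP} follows from the case $s=1$.

The proof does not use the extension problem on which \cite{FSV} relies. We write $\cL^{-s}$ as a superposition of resolvents, and for each resolvent we express the deficit exactly as an integral over level sets. To pass from this averaged information to each single level set without loss, we follow a principle that is due, for the Euclidean torsion function, to \cite{GMR}. One keeps both the isoperimetric and the Cauchy--Schwarz deficits, and uses a strong isoperimetric inequality to bound the derivative of the asymmetry along the levels. The truncation to bounded sets used in \cite{GMR} is not available here, and we need a single direction that serves all levels, with bounds independent of $n$. We obtain it from a differential equation for the barycenters of the level sets, tested against one fixed vector at a time.

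Section \ref{sec:prelim} fixes the setting, studies the half-space problem and proves the level set estimate. Section \ref{sec:main} contains the proof of \eqref{intro}. In Section \ref{sec:est} we deduce norm estimates with remainder, the stability of the solution, and the Saint-Venant and Faber--Krahn inequalities. The examples showing optimality are in the Appendix.

\section{Preliminaries, functional setting, and the level set estimate}\label{sec:prelim}

Throughout, $c$ and $C$ are positive constants that depend only on $m$, unless a subscript shows a further dependence. Functions on subsets of $\R^n$ are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R^n,\gamma)$ or of $L^p(0,m)$.

\subsection{Gaussian measure, barycenters and isoperimetry}

Let $d\gamma=\varphi\,dx$ with $\varphi(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$, and let $\Phi(t)=\gamma(\{x_1>t\})$. For $0<r<1$ put
$$a(r)=\Phi^{-1}(r),\qquad I(r)=(2\pi)^{-1/2}e^{-a(r)^2/2},\qquad \ell(r)=1-\log r,$$
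and let $I(0)=0$. Then $a'=-1/I$ and $I'=a$. By the usual asymptotics of $\Phi$,
\begin{equation}\label{asym}
c\,r\ell(r)^{1/2}\le I(r)\le C\,r\ell(r)^{1/2},\qquad 1+a(r)^2\le C\ell(r),\qquad 0<r\le m.
\end{equation}
Since $\ell(r/2)\le2\ell(r)$, the functions $\ell$ and $I$ are comparable on $[r/2,r]$ to their values at $r$. Since $r\ell(r)^{1/2}$ is increasing,
\begin{equation}\label{slope}
a(\rho_1)-a(\rho_2)\ge c\,\frac{\rho_2-\rho_1}{I(r)},\qquad 0<\rho_1\le\rho_2\le r\le m.
\end{equation}
Let $\theta$ be a unit vector. Splitting the integral at $|\theta\cdot x|=2\ell(r)^{1/2}$ gives
\begin{equation}\label{moments}
\int_A|\theta\cdot x|^k\,d\gamma\le C\,r\ell(r)^{k/2},\qquad\hbox{if}~\gamma(A)\le2r,\quad k=2,3.
\end{equation}

The barycenter of a set $E$ is $b(E)=\int_Ex\,d\gamma$. The half-space $H_\theta(r)=\{\theta\cdot x>a(r)\}$ has measure $r$ and barycenter $I(r)\theta$. If $\gamma(E)=r\le m$, then
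\begin{equation}\label{bary}
I(r)-\theta\cdot b(E)=\int_{E\triangle H_\theta(r)}|\theta\cdot x-a(r)|\,d\gamma\ge c\,\frac{\gamma(E\triangle H_\theta(r))^2}{I(r)}.
\end{equation}
Indeed, both sides of the identity equal $\int(\chi_{H_\theta(r)}-\chi_E)(\theta\cdot x-a(r))\,d\gamma$. If $j=\gamma(H_\theta(r)\setminus E)$, the integral is at least $\int_{r-j}^r(a(\rho)-a(r))\,d\rho$, and \eqref{slope} applies. In particular $|b(E)|\le I(r)$.

The Gaussian perimeter is $P(E)=\int_{\partial^*E}\varphi\dH$, where $\partial^*E$ is the reduced boundary. We shall use the following form of the isoperimetric inequality $P(E)\ge I(\gamma(E))$.

\begin{theorem}[See {\cite[Main Theorem]{BBJ}}]\label{BBJ}
There is an absolute constant $C_0$ such that every set $E\subset\R^n$ of locally finite perimeter with $\gamma(E)=r\in(0,1)$ satisfies
$$I(r)-|b(E)|\le C_0\big(1+a(r)^2\big)\big(P(E)-I(r)\big).$$
\end{theorem}

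\subsection{The fractional OU equation and the resolvent}

Let $H^1_0(\Omega,\gamma)$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|v\|_2+\|\nabla v\|_2$. Let $\cL_\Omega$ be the self-adjoint operator on $L^2(\Omega,\gamma)$ associated with the form $\|\nabla v\|_2^2$ on this space. It has discrete spectrum, and its first eigenvalue $\lambda_1(\Omega)$ is positive, see \cite{BCF,FSV}. As in \cite{FSV}, the solution of \eqref{P} is $u=\cL_\Omega^{-s}f$.

For $\lambda\ge0$ the resolvent $R^\Omega_\lambda=(\cL_\Omega+\lambda)^{-1}$ is self-adjoint and preserves positivity. The spectral theorem gives Balakrishnan's formula \cite{Bal}
\begin{equation}\label{Bal}
\cL_\Omega^{-s}f=\frac{\sin\pi s}{\pi}\int_0^\infty R^\Omega_\lambda f\,\frac{d\lambda}{\lambda^s},\qquad 0<s<1,
\end{equation}
where the integral converges absolutely in $L^2(\Omega,\gamma)$.

\subsection{Gaussian rearrangements and the half-space problem}

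For a function $f$ on $\Omega$ let $\gamma_f(t)=\gamma(\{|f|>t\})$ and $f^\rr(r)=\inf\{t\ge0:\gamma_f(t)\le r\}$. For a unit vector $\theta$ let
$$\Omega_\theta=H_\theta(m),\qquad f_\theta(x)=f^\rr(\Phi(\theta\cdot x)),\qquad \Omega^\star=\Omega_{e_1},\qquad f^\star=f_{e_1}.$$
We recall from \cite{BS} that $f\mapsto f^\rr$ is a contraction in $L^2$, that $\int|fg|\,d\gamma\le\int_0^mf^\rr g^\rr\,d\rho$, and that
\begin{equation}\label{HL}
\int_0^rf^\rr\,d\rho=\sup_{\gamma(A)=r}\int_A|f|\,d\gamma.
\end{equation}

\begin{definition}[Asymmetry]\label{defA}
From now on $\omega$ denotes a fixed unit vector such that $b(\Omega)=|b(\Omega)|\,\omega$. It is unique unless $b(\Omega)=0$. We set
$$\cA(\Omega,f)=\|f\|_1\,\gamma(\Omega\triangle\Omega_\omega)+\min_\pm\|f\pm f_\omega\|_1.$$
\end{definition}

The substitution $r=\Phi(x_1)$ identifies the functions in $H^1_0(\Omega^\star,\gamma)$ that depend only on $x_1$ with the space
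$$V=\{z\in AC_{\rm loc}(0,m]:\ z(m)=0,\ z\in L^2(0,m),\ Iz'\in L^2(0,m)\}.$$
By the Gaussian P\'olya--Szeg\H{o} principle \cite{Ehr,CK}, $v^\rr\in V$ whenever $v\in H^1_0(\Omega,\gamma)$. On functions of $x_1$ the resolvent $R^{\Omega^\star}_\lambda$ becomes a self-adjoint, positivity preserving operator $S_\lambda$ on $L^2(0,m)$. Namely, $z=S_\lambda g$ is the unique element of $V$ such that
\begin{equation}\label{weak1d}
\int_0^m(I^2z'\xi'+\lambda z\xi)\,d\rho=\int_0^mg\xi\,d\rho,\qquad\hbox{for all}~\xi\in V.
\end{equation}
For instance, $S_01$ is the function $T(r)=\int_r^m\rho I(\rho)^{-2}\,d\rho$. By \eqref{asym} we can fix $\kappa=\kappa(m)\in(0,1]$ such that
\begin{equation}\label{kappa}
\kappa\,T(r)\le\log\ell(r),\qquad 0<r\le m.
\end{equation}

\begin{lemma}[Flux of half-space solutions]\label{flux}
Let $\lambda\ge0$, let $g\in L^2(0,m)$ be nonnegative and nonincreasing, and let $z=S_\lambda g$. Then
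\begin{equation}\label{eq:flux}
-I(r)^2z'(r)=\int_0^r(g-\lambda z)\,d\rho\ge\int_0^rg\,\ell^{-\lambda/\kappa}\,d\rho,\qquad 0<r<m.
\end{equation}
In particular $z$ is nonnegative and nonincreasing.
\end{lemma}

\begin{proof}
The identity follows from \eqref{weak1d} by letting $\xi$ approximate $\chi=\chi_{(0,r)}$. This settles the case $\lambda=0$, so let $\lambda>0$ and put $k=1-\lambda S_\lambda1$. By symmetry of $S_\lambda$,
$$\int_0^r(g-\lambda z)\,d\rho-\int_0^rgk\,d\rho=\lambda\int_0^mgp\,d\rho,\qquad p:=\chi S_\lambda1-S_\lambda\chi,$$
and $\int_0^mp\,d\rho=0$. We have $p=S_\lambda(1-\chi)\ge0$ on $(0,r)$ and $p=-S_\lambda\chi\le0$ on $(r,m)$. Hence $\int gp=\int(g-g(r))p\ge0$.

It remains to bound $k$ from below. The function $z_1=(1-e^{-\lambda T})/\lambda\in V$ satisfies $-I^2z_1'=\rho e^{-\lambda T}$, and
$$(\rho e^{-\lambda T})'+\lambda z_1=1+\lambda\rho^2I^{-2}e^{-\lambda T}=:g_1.$$
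The function $g_1$ is bounded and at least $1$, so $z_1=S_\lambda g_1\ge S_\lambda1$. Therefore $k\ge e^{-\lambda T}\ge\ell^{-\lambda/\kappa}$ by \eqref{kappa}.
\end{proof}

By this lemma and \eqref{Bal}, the solution of \eqref{Psym} satisfies $\psi=\psi^\star$, and
\begin{equation}\label{psi}
\psi^\rr=\frac{\sin\pi s}{\pi}\int_0^\infty S_\lambda f^\rr\,\frac{d\lambda}{\lambda^s}\quad\hbox{if}~s<1,\qquad \psi^\rr=S_0f^\rr\quad\hbox{if}~s=1.
\end{equation}

\subsection{The level set estimate}\label{sub:level}

In this subsection $v\in H^1_0(\Omega,\gamma)$ satisfies $\nabla v\ne0$ a.e.\ in $\Omega$, and $w=|v|$. Each set $\Omega\cap\{w=t\}$ is then null. Thus the increasing family
$$E_r=\{w>w^\rr(r)\},\qquad 0<r\le m,$$
satisfies $\gamma(E_r)=r$, and $E_m=\Omega$ up to a null set. We put $E_0=\emptyset$.

We use the coarea formula \cite[Theorem 3.40]{AFP}. For a.e.\ $t>0$ the set $\{w>t\}$ has locally finite perimeter and inner normal $\nabla w/|\nabla w|$. Moreover $(1+|x|)\varphi$ and $|\nabla w|\varphi$ are integrable on its reduced boundary. For Borel functions $\xi$ that are nonnegative or $\gamma$-integrable,
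$$\int_{\{w>t\}}\xi\,d\gamma=\int_t^\infty\int_{\partial^*\{w>\tau\}}\frac{\xi\varphi}{|\nabla w|}\dH\,d\tau.$$
In particular $\gamma_w$ is absolutely continuous. Since $\gamma_w(w^\rr(r))=r$, a property valid for a.e.\ $t$ holds at $t=w^\rr(r)$ for a.e.\ $r$. As $w^\rr\in V$, we may substitute $\tau=w^\rr(\rho)$ and obtain
\begin{equation}\label{disint}
\int_{E_r}\xi\,d\gamma=\int_0^r\langle\xi\rangle_\rho\,d\rho,\qquad\hbox{where}\quad
\langle\xi\rangle_\rho:=|(w^\rr)'(\rho)|\int_{\partial^*E_\rho}\frac{\xi\varphi}{|\nabla w|}\dH.
\end{equation}
The choice $\xi=1$ shows that, for a.e.\ $r$, $(w^\rr)'(r)\neq0$ and $\langle\cdot\rangle_r$ is the mean with respect to a probability measure. For such $r$ define on $\partial^*E_r$ the vector field
$$X=\frac{\nabla w}{I(r)\,|(w^\rr)'(r)|}.$$
The divergence theorem, with a cutoff at infinity, gives for a.e.\ $r$ and every Lipschitz function $\xi\in C^1(\R^n)$
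\begin{equation}\label{div}
\langle\xi X\rangle_r=\frac1{I(r)}\int_{E_r}(x\xi-\nabla\xi)\,d\gamma.
\end{equation}
From \eqref{div} with $\xi=1$ and from the definitions,
\begin{equation}\label{means}
\langle X\rangle_r=y(r):=\frac{b(E_r)}{I(r)},\qquad
\langle|X|\rangle_r=\frac{P(E_r)}{I(r)},\qquad
\langle|X|^2\rangle_r=\frac{F(r)}{I(r)^2|(w^\rr)'(r)|},
\end{equation}
where $F(r)=\int_{\partial^*E_r}|\nabla w|\varphi\dH$. We have $|y|\le1\le\langle|X|\rangle_r\le\langle|X|^2\rangle_r^{1/2}$. Hence the quantity
\begin{equation}\label{delta}
\delta(r):=1-\frac1{\langle|X|^2\rangle_r}=1-\frac{I(r)^2|(w^\rr)'(r)|}{F(r)}
\end{equation}
belongs to $[0,1)$. It contains both the isoperimetric and the Cauchy--Schwarz deficits of the level $r$. The next result shows that averages of $\delta$ control every level set, with the single direction $\omega$ of Definition \ref{defA}.

\begin{theorem}[Level set estimate]\label{level}
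Let $B$ be a nonnegative nonincreasing function on $(0,m]$ such that
\begin{equation}\label{hypB}
\frac1r\int_{r/2}^r\ell\,\delta\,d\rho\le B(r)^2,\qquad 0<r\le m.
\end{equation}
Then, after replacing $v$ by $-v$ if necessary,
$$\big\|(\sign v)\chi_{E_r}-\chi_{H_\omega(r)}\big\|_1\le C\,r\,\ell(r)^{3/2}B(r),\qquad\hbox{for all}~0<r\le m.$$
\end{theorem}

\begin{proof}
Put $\e=(\ell\delta)^{1/2}$. Pointwise statements involving $\e$, $X$ or a derivative are meant for a.e.\ $r$, and we often omit the argument $r$. Call $r$ \emph{good} if $\delta(r)\le1/2$, and \emph{bad} otherwise. At bad levels $\e^2\ge1/2$. At good levels
\begin{equation}\label{good}
\frac{P(E_r)}{I}-1\le\langle|X|^2\rangle_r-1\le2\delta,
\end{equation}
and so, for every unit vector $\theta$,
\begin{equation}\label{Xtheta}
\langle|X-\theta|^2\rangle_r\le2\delta+2(1-\theta\cdot y).
\end{equation}
Theorem \ref{BBJ}, \eqref{asym} and \eqref{good} give
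\begin{equation}\label{ynorm}
0\le1-|y|\le C\e^2
\end{equation}
at good levels. At bad levels \eqref{ynorm} is trivial.

\smallskip
\noindent\textbf{Step 1. The barycenters.}
By \eqref{disint}, $y$ is locally absolutely continuous on $(0,m]$, and $Iy'=\langle x\rangle_r-ay$. Fix a unit vector $\theta$, independent of $r$, and let $M(r)=\langle(\theta\cdot x)^2\rangle_r$. We claim that
\begin{equation}\label{ode}
I\,|\theta\cdot y'|\le C\e\,(M^{1/2}+\ell^{1/2}).
\end{equation}
At bad levels this holds because the left-hand side is at most $M^{1/2}+|a|$. At a good level choose a unit vector $\nu$ with $y(r)=|y(r)|\nu$. By \eqref{div} with $\xi=\theta\cdot x$,
\begin{equation}\label{ode2}
I\,\theta\cdot y'=\big\langle(\theta\cdot x)(1-\nu\cdot X)\big\rangle_r+\frac1I\int_{E_r}\big[(\nu\cdot x-a)(\theta\cdot x)-\nu\cdot\theta\big]\,d\gamma.
\end{equation}
Since $|1-\nu\cdot X|\le|X-\nu|$, the first term is bounded in modulus by $C\e M^{1/2}$, by \eqref{Xtheta} and \eqref{ynorm}. An integration by parts shows that the last integral vanishes when $E_r$ is replaced by $H_\nu(r)$. These two sets have the same measure. Hence, with $A=E_r\triangle H_\nu(r)$, the modulus of the integral is at most
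\begin{align*}
\int_A|\nu\cdot x-a|\,|\theta\cdot x|\,d\gamma
&\le\Big(\int_A|\nu\cdot x-a|\,d\gamma\Big)^{1/2}\Big(\int_A|\nu\cdot x-a|(\theta\cdot x)^2\,d\gamma\Big)^{1/2}\\
&\le C\big(I(1-|y|)\big)^{1/2}(r\ell^{3/2})^{1/2}\le C\e I\ell^{1/2}.
\end{align*}
Here we used \eqref{bary}, \eqref{moments}, \eqref{ynorm} and \eqref{asym}. This proves \eqref{ode}.

By \eqref{disint} and \eqref{moments}, $\int_0^rM\,d\rho\le Cr\ell(r)$. So \eqref{ode}, \eqref{hypB} and the Cauchy--Schwarz inequality yield
$$\int_{r/2}^r|\theta\cdot y'|\,d\rho\le\frac{C}{I(r)}\,r^{1/2}B(r)\,\big(r\ell(r)\big)^{1/2}\le CB(r).$$
As $\theta$ is arbitrary, $|y(\rho_1)-y(\rho_2)|\le CB(r)$ for all $\rho_1,\rho_2\in[r/2,r]$.

By \eqref{hypB}, $\e^2\le2B(m)^2$ on a subset of $[m/2,m]$ of positive measure, and $1-|y|\le\min\{1,C\e^2\}\le CB(m)$ a.e.\ on that subset. It follows that $|y(m)-\omega|=1-|y(m)|\le CB(m)$. The interval $[r/2,m]$ is covered by at most $C\ell(r)$ intervals $[r_i/2,r_i]$ with $r_i=\min\{2^ir,m\}\ge r$. Since $B$ is nonincreasing, $|y-\omega|\le C\ell(r)B(r)$ on $[r/2,m]$. Thus the function $\eta:=\e+|y-\omega|$ satisfies
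\begin{equation}\label{eta}
\frac1r\int_{r/2}^r\eta\,d\rho\le C\ell(r)B(r).
\end{equation}

\smallskip
\noindent\textbf{Step 2. The symmetric differences.}
Let $J(r)=\gamma(E_r\setminus H_\omega(r))=\frac12\gamma(E_r\triangle H_\omega(r))$. By \eqref{ynorm},
$$2(1-\omega\cdot y)=|y-\omega|^2+1-|y|^2\le C\eta^2.$$
Therefore \eqref{bary} and \eqref{Xtheta} give
\begin{equation}\label{Jae}
J/I\le C\eta\quad\hbox{a.e.},\qquad\qquad\langle|X-\omega|\rangle_r\le C\eta\quad\hbox{at good levels}.
\end{equation}
To obtain a bound at every level we estimate the growth of $J/I$. Let $\zeta_k$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1/k]$ and to $0$ on $[0,\infty)$. Put
$$\xi_r(x)=\zeta_k(\omega\cdot x-a(r)),\qquad J_k(r)=\int_{E_r}\xi_r\,d\gamma.$$
Then $0\le J_k(r)\le r$, and $J_k\to J$ pointwise. We have $\partial_r\xi_r=\omega\cdot\nabla\xi_r/I\le0$. By \eqref{disint} and Fubini's theorem, $J_k$ is locally Lipschitz and
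$$J_k'=\langle\xi_r\rangle_r+\frac1I\int_{E_r}\omega\cdot\nabla\xi_r\,d\gamma\le1.$$
At bad levels we get $I(J_k/I)'=J_k'-aJ_k/I\le1+|a|r/I\le C\eta$. At good levels we use \eqref{div} to write
$$I\Big(\frac{J_k}I\Big)'=\big\langle\xi_r(1-\omega\cdot X)\big\rangle_r+\frac1I\int_{E_r}(\omega\cdot x-a)\xi_r\,d\gamma.$$
The last integrand is nonpositive, so this is again at most $C\eta$, by \eqref{Jae}. Integrating and letting $k\to\infty$, we find
$$\frac{J(r)}{I(r)}\le\frac{J(\rho)}{I(\rho)}+\frac{C}{I(r)}\int_{r/2}^r\eta\,d\tau,\qquad r/2\le\rho\le r.$$
We average in $\rho$ and use \eqref{Jae}, \eqref{eta} and \eqref{asym}. The result is
\begin{equation}\label{J}
J(r)\le CI(r)\ell(r)B(r)\le Cr\ell(r)^{3/2}B(r),\qquad\hbox{for every}~0<r\le m.
\end{equation}

\smallskip
\noindent\textbf{Step 3. The sign.}
Let $E_r^\pm=E_r\cap\{\pm v>0\}$ and $j(r)=\min_\pm\gamma(E^\pm_r)\le r/2$. The functions $\gamma(E_r^\pm)$ and $j$ are $1$-Lipschitz. We always have $P(\{w>t\})\le P(\{v>t\})+P(\{v<-t\})$, and both sides have integral $\|\nabla v\|_1$ over $t>0$. Hence $P(E_r)=P(E_r^+)+P(E_r^-)$ for a.e.\ $r$. By the isoperimetric inequality and \eqref{slope},
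$$P(E_r)-I(r)\ge I(j)+I(r-j)-I(r)=\int_0^j\big(a(\rho)-a(\rho+r-j)\big)\,d\rho\ge c\,\frac{jr}{I(r)}.$$
With \eqref{good} this gives $j\le Cr\e^2$ at good levels. The same bound is trivial at bad ones. Since $j$ is $1$-Lipschitz,
$$\tfrac12j(r)^2\le\int_{r/2}^rj\,d\rho\le Cr^2B(r)^2,$$
that is, $j(r)\le CrB(r)$ for every $r$.

Choose the sign of $v$ so that $\gamma(E_m^-)\le m/2$. We claim that $\gamma(E_r^-)\le CrB(r)$ for all $r$. If $\gamma(E_r^-)\le r/2$, this is the bound for $j$. Otherwise, by continuity, $j(r_0)=r_0/2$ for some $r_0\in(r,m]$. Then $1\le CB(r_0)\le CB(r)$, and the claim follows from $\gamma(E_r^-)\le r$. The norm in the statement is at most $2\gamma(E_r^-)+2J(r)$, so \eqref{J} concludes the proof.
\end{proof}

\section{The quantitative comparison result}\label{sec:main}

We can now prove \eqref{intro}. For $0<s\le1$ let
$$W_s(r)=s\,r\,\big(1+\log\ell(r)\big)^{s-1}.$$

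\begin{theorem}[Sharp quantitative comparison]\label{main}
For every $m\in(0,1)$ there is a constant $c=c(m)>0$ with the following property. Let $n\ge2$ and $0<s\le1$. Let $\Omega\subset\R^n$ be open with $\gamma(\Omega)=m$, and let $f\in L^2(\Omega,\gamma)$, $f\not\equiv0$. Then the solutions $u$ and $\psi$ of \eqref{P} and \eqref{Psym} satisfy
\begin{equation}\label{eq:main}
\int_0^ru^\rr\,d\rho+c\,W_s(r)\,\frac{\cA(\Omega,f)^2}{\|f\|_2}\le\int_0^r\psi^\rr\,d\rho,\qquad\hbox{for all}~0<r\le m.
\end{equation}
In particular, equality in \eqref{FSV} for a single $r$ forces $\Omega=\Omega_\omega$ and $f=\pm f_\omega$ up to null sets.
\end{theorem}

\begin{proof}
We proceed in four steps.

\smallskip
\noindent\textbf{Step 1. Reduction to the resolvent.}
For $\lambda\ge0$ set
$$Z_\lambda(r)=\int_0^r\big(S_\lambda f^\rr-(R^\Omega_\lambda f)^\rr\big)\,d\rho,\qquad Q=\int_0^mf^\rr\ell^9\,d\rho\le C\|f\|_2.$$
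We shall prove that
\begin{equation}\label{res}
Z_\lambda(r)\ge0\quad\hbox{for}~\lambda\ge0,\qquad
Z_\lambda(r)\ge c\,r\,\ell(r)^{-\lambda/\kappa}\,\frac{\cA(\Omega,f)^2}{Q}\quad\hbox{for}~0\le\lambda\le\kappa.
\end{equation}
The case $\lambda=0$ gives the theorem for $s=1$. If $s<1$, let $\Lambda=\kappa/(1+\log\ell(r))$, so that $\ell(r)^{-\lambda/\kappa}\ge e^{-1}$ for $\lambda\le\Lambda$. By \eqref{Bal}, \eqref{HL}, \eqref{psi} and \eqref{res},
$$\int_0^r(\psi^\rr-u^\rr)\,d\rho\ge\frac{\sin\pi s}\pi\int_0^\infty Z_\lambda(r)\,\frac{d\lambda}{\lambda^s}
\ge c\,r\,\frac{\sin\pi s}{1-s}\,\Lambda^{1-s}\,\frac{\cA(\Omega,f)^2}Q.$$
Since $\sin\pi s\ge2s(1-s)$ and $\kappa^{1-s}\ge\kappa$, this implies \eqref{eq:main}.

All the terms in \eqref{res} are continuous with respect to $f\in L^2(\Omega,\gamma)\setminus\{0\}$. We may therefore assume that $f$ is the restriction to $\Omega$ of a nonconstant polynomial. Then $v=R_\lambda^\Omega f$ is real analytic in $\Omega$. It is not constant on any component, since otherwise $f=\lambda v$ would be constant there. Hence $\nabla v\ne0$ a.e.\ in $\Omega$, and Subsection \ref{sub:level} applies. We keep its notation and write $\sigma=\sign v$.

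\smallskip
\noindent\textbf{Step 2. An identity for the deficit.}
Testing the equation for $v$ with $\sigma(w-t)_+$, we get
$$\int_{\{w>t\}}|\nabla w|^2\,d\gamma=\int(\sigma f-\lambda w)(w-t)_+\,d\gamma.$$
Differentiation in $t$ gives $F(r)=\int_{E_r}(\sigma f-\lambda w)\,d\gamma$ for a.e.\ $r$. Define
$$G(r)=\int_0^r(f^\rr-\lambda w^\rr)\,d\rho,\qquad D=G-I^2|(w^\rr)'|.$$
By \eqref{HL},
\begin{equation}\label{GF}
G(r)-F(r)=\int_0^rf^\rr\,d\rho-\int_{E_r}\sigma f\,d\gamma\ge0.
\end{equation}
By \eqref{delta}, $D=G-(1-\delta)F$. As $0\le F\le G$, it follows that
\begin{equation}\label{D}
D\ge\delta\,G\qquad\hbox{and}\qquad D\ge G-F\ge0.
\end{equation}

Fix $r$ and let $\phi=S_\lambda\chi_{(0,r)}$, which is nonincreasing by Lemma \ref{flux}. The symmetry of $S_\lambda$, and \eqref{weak1d} for $\phi$ with $\xi=w^\rr$, give
$$\int_0^rS_\lambda f^\rr\,d\rho=\int_0^mf^\rr\phi\,d\rho,\qquad
\int_0^rw^\rr\,d\rho=\int_0^m\big(I^2|\phi'|\,|(w^\rr)'|+\lambda\phi w^\rr\big)\,d\rho.$$
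We subtract, write $\phi(\rho)=\int_\rho^m|\phi'|$, and apply Fubini's theorem. This yields
\begin{equation}\label{identity}
Z_\lambda(r)=\int_0^m|\phi'|\,D\,d\rho.
\end{equation}
The first inequality in \eqref{res} follows.

From now on $\lambda\le\kappa$. Let $K(\rho)=\int_0^\rho\ell^{-\lambda/\kappa}\,d\tau$, so that $\frac14\rho\,\ell(\rho)^{-\lambda/\kappa}\le K(\rho)\le1$. By Lemma \ref{flux},
$$I(\rho)^2|\phi'(\rho)|\ge K(\min\{r,\rho\})\ge K(r)K(\rho).$$
Hence \eqref{identity} and \eqref{asym} imply
$$Z_\lambda(r)\ge c\,r\,\ell(r)^{-\lambda/\kappa}\,\cD,\qquad\hbox{where}\quad\cD:=\int_0^m\frac{D(\rho)}{\rho\,\ell(\rho)^2}\,d\rho.$$
It remains to prove that
\begin{equation}\label{goal}
\cA(\Omega,f)^2\le C\,Q\,\cD.
\end{equation}

\smallskip
\noindent\textbf{Step 3. The asymmetry of the domain.}
Since $Z_\lambda\ge0$, Lemma \ref{flux} gives
$$G(r)\ge\int_0^r(f^\rr-\lambda S_\lambda f^\rr)\,d\rho\ge N(r):=\int_0^r\frac{f^\rr}{\ell}\,d\rho>0.$$
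By \eqref{D}, $\delta\le D/N$. So \eqref{hypB} holds with the nonincreasing function given by $B(r)^2=8\ell(r)^3\cD/N(r/2)$. Replacing $f$ by $-f$ changes the sign of $v$ and leaves $\sigma f$ and \eqref{goal} unchanged. By Theorem \ref{level} we may thus assume that
\begin{equation}\label{levels}
\|\sigma\chi_{E_r}-\chi_{H_\omega(r)}\|_1\le C\,r\,\ell(r)^3\Big(\frac{\cD}{N(r/2)}\Big)^{1/2},\qquad 0<r\le m.
\end{equation}
The Cauchy--Schwarz inequality gives $\|f\|_1^2\le4\big(\int_0^{m/2}f^\rr\big)^2\le4N(m/2)\,Q$. Taking $r=m$ in \eqref{levels}, we obtain
\begin{equation}\label{domain}
\|f\|_1\,\gamma(\Omega\triangle\Omega_\omega)\le C(Q\cD)^{1/2}.
\end{equation}

\smallskip
\noindent\textbf{Step 4. The asymmetry of the datum.}
Write $\mu=\mu(t)=\gamma_f(t)$. The integrals in $t$ below extend over the set of $t>0$ with $\mu(t)>0$. We have $f_\omega=\int\chi_{H_\omega(\mu)}\,dt$, and we introduce
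$$\tilde f=\int\chi_{E_\mu}\,dt,$$
the rearrangement of $f$ along the level sets of $w$. Since $|\sigma|=1$ a.e.\ in $\Omega$,
\begin{equation}\label{split}
\|f-f_\omega\|_1\le\|\sigma\tilde f-f_\omega\|_1+\|\sigma f-\tilde f\|_1.
\end{equation}

As $f^\rr>t$ on $(0,\mu)$, we have $N(\mu/2)\ge c\,t\mu/\ell(\mu)$. Also $\mu^{1/2}\ell(\mu)^{7/2}\le\int_0^\mu\rho^{-1/2}\ell^{7/2}\,d\rho$. Therefore \eqref{levels} and Fubini's theorem give
\begin{equation}\label{datum1}
\begin{aligned}
\|\sigma\tilde f-f_\omega\|_1&\le C\cD^{1/2}\int t^{-1/2}\mu^{1/2}\ell(\mu)^{7/2}\,dt\\
&\le C\cD^{1/2}\int_0^m(f^\rr)^{1/2}\rho^{-1/2}\ell^{7/2}\,d\rho\le C(Q\cD)^{1/2}.
\end{aligned}
\end{equation}
The last step is the Cauchy--Schwarz inequality, together with $\int_0^1\rho^{-1}\ell^{-2}\,d\rho=1$.

For the other term we need a quantitative Hardy--Littlewood inequality; arguments of this kind appear in \cite{CF,ALM}. Let $A_t=\{\sigma f>t\}$ and $j=j(t)=\gamma(E_\mu\setminus A_t)\le\mu$. Since $\gamma(A_t)+\gamma(\{\sigma f<-t\})=\mu=\gamma(E_\mu)$, the layer cake formula gives
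$$\|\sigma f-\tilde f\|_1\le\int\big[\gamma(E_\mu\triangle A_t)+\gamma(\{\sigma f<-t\})\big]\,dt=2\int j\,dt.$$
By \eqref{GF} and \eqref{D}, for a.e.\ $\rho$,
$$D(\rho)\ge\int\big[\min\{\rho,\mu\}-\gamma(E_\rho\cap A_t)\big]\,dt.$$
The integrand is nonnegative. For $\rho\in[\mu-j/2,\mu]\subset[\mu/2,\mu]$ it equals $\gamma(E_\rho\setminus A_t)\ge j/2$. Hence $\cD\ge c\int j^2\mu^{-1}\ell(\mu)^{-2}\,dt$. Since $\int\mu\,\ell(\mu)^2\,dt\le\int_0^mf^\rr\ell^2\,d\rho\le Q$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{datum2}
\|\sigma f-\tilde f\|_1\le C(Q\cD)^{1/2}.
\end{equation}
Estimates \eqref{domain}--\eqref{datum2} prove \eqref{goal}, and with it the theorem.
\end{proof}

\begin{remark}
The proof gives \eqref{eq:main} with $Q$ in place of $\|f\|_2$. Thus $\|f\|_2$ can be replaced by $\|f\|_p$ for any $p\in(1,2]$, with $c=c(m,p)$.
\end{remark}

\section{Norm and spectral estimates}\label{sec:est}

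In \cite{FSV}, inequality \eqref{FSV} serves to bound $u$ by $\psi$ in the Zygmund norms
$$\|u\|_{p,\alpha}^p=\int_0^m\big(\ell^\alpha u^{\rr\rr}\big)^p\,dr,\qquad u^{\rr\rr}(r)=\frac1r\int_0^ru^\rr\,d\rho.$$
These bounds now acquire a remainder. Moreover, the deficit in $L^2$ also controls the distance between the two solutions.

\begin{theorem}[Norm estimates with remainder]\label{norms}
Under the assumptions of Theorem \ref{main}, for $1\le p<\infty$ and $\alpha\in\R$,
\begin{equation}\label{zyg}
\|u\|_{p,\alpha}^p+c_{p,\alpha}\,s\,\frac{\|f\|_1^{p-1}}{\|f\|_2}\,\cA(\Omega,f)^2\le\|\psi\|_{p,\alpha}^p.
\end{equation}
Furthermore,
\begin{equation}\label{L2}
\|\psi\|_2^2-\|u\|_2^2\ge c\,s\,\frac{\|f\|_1^2}{\|f\|_2^2}\Big(\cA(\Omega,f)^2+\min_\pm\|u\pm\psi_\omega\|_1^2\Big).
\end{equation}
\end{theorem}

Our second application concerns the first eigenvalue and the fractional torsional rigidity $\cT_s(\Omega)=\int_\Omega\cL_\Omega^{-s}1\,d\gamma$. By separation of variables, $\lambda_1(\Omega^\star)$ depends only on $m$.

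\begin{theorem}[Sharp Saint-Venant and Faber--Krahn inequalities]\label{FK}
For every open set $\Omega\subset\R^n$ with $\gamma(\Omega)=m\in(0,1)$ and every $0<s\le1$,
$$\cT_s(\Omega^\star)-\cT_s(\Omega)\ge c\,s\,\gamma(\Omega\triangle\Omega_\omega)^2,\qquad
\lambda_1(\Omega)-\lambda_1(\Omega^\star)\ge c\,\gamma(\Omega\triangle\Omega_\omega)^2.$$
\end{theorem}

The Gaussian Fraenkel asymmetry is $\min_\theta\gamma(\Omega\triangle\Omega_\theta)/m$, so the second inequality proves the conjecture of \cite{CCLP}. Both theorems rest on the following lemma.

\begin{lemma}\label{aux}
Under the assumptions of Theorem \ref{main}:
\begin{itemize}
\item[(i)] if $\Theta\in L^2(0,m)$ is nonnegative, nonincreasing and nonzero, then
$$\int_0^m\Theta\,(\psi^\rr-u^\rr)\,dr\ge c\,s\,\frac{\|\Theta\|_1^2}{\|\Theta\|_2}\,\frac{\cA(\Omega,f)^2}{\|f\|_2};$$
\item[(ii)] if $h\ge0$ is a first eigenfunction of $\cL_\Omega$ with $\|h\|_2=1$, then $\|h\|_1\ge e^{-\lambda_1(\Omega)}$;
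\item[(iii)] $\|\psi\|_1\ge c\|f\|_1$ and $\|u\|_2\le\|\psi\|_2\le C\|f\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\Theta$ as a superposition of functions $\chi_{(0,r)}$ and apply \eqref{eq:main}. The left-hand side is then at least $c\,\cA(\Omega,f)^2\|f\|_2^{-1}\int\Theta W_s'$. Now $W_s'\ge s(1+\log\ell)^{s-1}\ge s/\ell$, while
$$\|\Theta\|_1^2\le\int_0^m\Theta\ell\,dr\int_0^m\frac\Theta\ell\,dr\le C\|\Theta\|_2\int_0^m\frac\Theta\ell\,dr.$$

(ii) The logarithmic Sobolev inequality \cite{Gross} states that $\int h^2\log h\,d\gamma\le\|\nabla h\|_2^2=\lambda_1(\Omega)$. Jensen's inequality for the measure $h^2d\gamma$ gives $\|h\|_1\ge\exp(-\int h^2\log h\,d\gamma)$.

(iii) Let $\tau=\cL_{\Omega^\star}^{-s}1$, so that $\tau=\tau^\star$. By symmetry and Chebyshev's integral inequality, $\|\psi\|_1=\int f^\rr\tau^\rr\ge\|f\|_1\cT_s(\Omega^\star)/m$. Keeping the first term of the eigenfunction expansion and using (ii), we get
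$$\cT_s(\Omega^\star)\ge\lambda_1(\Omega^\star)^{-s}e^{-2\lambda_1(\Omega^\star)}\ge c.$$
Next, $\|\psi\|_2\le\lambda_1(\Omega^\star)^{-s}\|f\|_2$. Finally, (i) with $\Theta=\psi^\rr+u^\rr$ gives $\|u\|_2\le\|\psi\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norms}]
We have $\psi^{\rr\rr}\ge\|\psi\|_1/m\ge c\|f\|_1$ and
$$(\psi^{\rr\rr})^p\ge(u^{\rr\rr})^p+(\psi^{\rr\rr})^{p-1}(\psi^{\rr\rr}-u^{\rr\rr}).$$
So \eqref{zyg} follows from \eqref{eq:main} and $W_s(r)/r\ge s/\ell(r)$.

Lemma \ref{aux} with $\Theta=\psi^\rr+u^\rr$ bounds the first term on the right of \eqref{L2}. For the second one, let $U=\cL_\Omega^{-s}u$ and $\Psi=\cL_{\Omega^\star}^{-s}u^\star$. By symmetry, $\int f^\rr\Psi^\rr=\int u^\rr\psi^\rr$ and $\int f^\rr U^\rr\ge\int fU\,d\gamma=\|u\|_2^2$. We apply Lemma \ref{aux}(i) to the datum $u$ with $\Theta=f^\rr$, and use $\|u\|_2\le C\|f\|_2$:
$$\int_0^mu^\rr(\psi^\rr-u^\rr)\,dr\ge\int_0^mf^\rr(\Psi^\rr-U^\rr)\,dr\ge c\,s\,\frac{\|f\|_1^2}{\|f\|_2^2}\,\min_\pm\|u\pm u_\omega\|_1^2.$$
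To conclude, note that $\|u\pm\psi_\omega\|_1\le\|u\pm u_\omega\|_1+\|\psi^\rr-u^\rr\|_2$ and that
\[
\|\psi\|_2^2-\|u\|_2^2=\|\psi^\rr-u^\rr\|_2^2+2\int_0^mu^\rr(\psi^\rr-u^\rr)\,dr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{FK}]
The first inequality follows from \eqref{eq:main} with $f=1$ and $r=m$. For the second we may assume $\lambda_1(\Omega)\le\lambda_1(\Omega^\star)+1$, so that $\|h\|_1\ge c$ in Lemma \ref{aux}(ii). Take $s=1$, $f=h$ and $\Theta=h^\rr$ in Lemma \ref{aux}(i). Then $u=h/\lambda_1(\Omega)$ and $\|\psi\|_2\le1/\lambda_1(\Omega^\star)$, whence
$$\frac1{\lambda_1(\Omega^\star)}-\frac1{\lambda_1(\Omega)}\ge\int_0^mh^\rr(\psi^\rr-u^\rr)\,dr\ge c\,\gamma(\Omega\triangle\Omega_\omega)^2.$$
It remains to multiply by $\lambda_1(\Omega)\lambda_1(\Omega^\star)\ge\lambda_1(\Omega^\star)^2$.
\end{proof}

\section{Appendix: Optimality of the remainder}

Let $H=\{x_1>a(m)\}$. We work in $\R^2$. Products with $\R^{n-2}$ give examples in every dimension.

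\begin{theorem}[Optimality]
Let $m\in(0,1)$.
\begin{itemize}
\item[(i)] There are open sets $\Omega^t$ of measure $m$ such that, for small $t>0$ and all $0<s\le1$,
$$\min_\theta\gamma(\Omega^t\triangle H_\theta(m))\ge ct,\qquad\cT_s(H)-\cT_s(\Omega^t)\le Cst^2,\qquad\lambda_1(\Omega^t)-\lambda_1(H)\le Ct^2.$$
\item[(ii)] For $\Omega=H$ there is a bounded datum $f$ with $\cA(H,f)>0$ such that, for every $0<s\le1$ and all small $r$,
$$\int_0^r(\psi^\rr-u^\rr)\,d\rho\le C_sW_s(r).$$
\end{itemize}
\end{theorem}

With $f=1$ in (i), both terms of $\cA(\Omega^t,f)$ are at least $ct$. Hence neither can appear in \eqref{eq:main} with a power smaller than $2$, and the factor $s$ has the right order as $s\to0$. The exponents in Theorem \ref{FK} are optimal for the same reason. Part (ii) shows that $W_s(r)$ has the right order as $r\to0$.

\begin{proof}
\textbf{Step 1. Proof of (i).}
Take $g\in C_c^\infty(\R^2)$, odd in $x_2$, with $g(a(m),\cdot)\not\equiv0$. Let $\Gamma_t$ be the flow of $Y=\varphi^{-1}(\partial_2g,-\partial_1g)$. It preserves $\gamma$, because $\operatorname{div}(\varphi Y)=0$. Put $\Omega^t=\Gamma_t(H)$. Since $Y_1\not\equiv0$ on $\partial H$, we have $\gamma(\Omega^t\triangle H)\ge ct$ for small $t$. Since $\Omega^t$ agrees with $H$ outside a fixed ball,
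$$\gamma(\Omega^t\triangle H_\theta(m))\ge\max\{c|\theta-e_1|,\ ct-C|\theta-e_1|\},$$
which gives the first claim.

Let $\xi\in H_0^1(H,\gamma)$ depend only on $x_1$. Then $\xi_t=\xi\circ\Gamma_{-t}\in H^1_0(\Omega^t,\gamma)$ is equimeasurable with $\xi$, and
$$\|\nabla\xi_t\|_2^2=\int\xi'(x_1)^2\big(1-2t\,\partial_1Y_1+O(t^2)\big)\,d\gamma\le(1+Ct^2)\|\nabla\xi\|_2^2.$$
The linear term vanishes because $\int Y_1(x_1,x_2)e^{-x_2^2/2}\,dx_2=0$ for every $x_1$. Choosing for $\xi$ the first eigenfunction gives the bound for $\lambda_1$. Next we use the variational formula
$$\int R_\lambda^\Omega1\,d\gamma=\max_{\xi\in H^1_0(\Omega,\gamma)}\Big(2\int\xi\,d\gamma-\|\nabla\xi\|_2^2-\lambda\|\xi\|_2^2\Big).$$
With $\xi=R^H_\lambda1$ and the competitor $\xi_t$ in $\Omega^t$, it gives
$$\int R^H_\lambda1\,d\gamma-\int R_\lambda^{\Omega^t}1\,d\gamma\le Ct^2\int\cL_H(\cL_H+\lambda)^{-2}1\,d\gamma.$$
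For $0<s<1$ and $q>0$ one has $\frac{\sin\pi s}\pi\int_0^\infty q(q+\lambda)^{-2}\lambda^{-s}\,d\lambda=sq^{-s}$. Hence \eqref{Bal} yields $\cT_s(H)-\cT_s(\Omega^t)\le Cst^2\cT_s(H)\le Cst^2$. For $s=1$ take $\lambda=0$.

\smallskip
\noindent\textbf{Step 2. Proof of (ii).}
Let $\beta=2+|a(m)|$ and $\Sigma=\{a(m)<x_1<\beta\}$. Let $f=0$ on $\{\beta-1<x_1<\beta\}$ and $f=1$ elsewhere in $H$. Then $\cA(H,f)>0$ and $f^\star-f\le\chi_\Sigma$. By \eqref{HL},
\begin{equation}\label{upper}
\int_0^r(\psi^\rr-u^\rr)\,d\rho\le\int_{\{x_1>a(r)\}}(\psi-u)\,d\gamma\le\int_{\{x_1>a(r)\}}\cL_H^{-s}\chi_\Sigma\,d\gamma.
\end{equation}
The function $z_\lambda=R_\lambda^H\chi_\Sigma$ depends only on $x_1$, and
$$z_\lambda(\beta)\le\min\{T(\Phi(\beta)),1/\lambda\}\le\frac C{1+\lambda}.$$
If $\nu=\frac12\min\{\lambda,1\}$, then
$$(\cL+\lambda)x_1^{-\nu}=\big(\lambda-\nu-\nu(\nu+1)x_1^{-2}\big)x_1^{-\nu}\ge0,\qquad x_1\ge2.$$
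The weak maximum principle gives $z_\lambda\le C(1+\lambda)^{-1}(x_1/\beta)^{-\nu}$ for $x_1\ge\beta$. For $s<1$ and $x_1\ge e\beta$ we deduce from \eqref{Bal} that
$$\cL_H^{-s}\chi_\Sigma\le C\int_0^1(x_1/\beta)^{-\lambda/2}\,\frac{d\lambda}{\lambda^s}+C_s(x_1/\beta)^{-1/2}\le C_s\big(\log(x_1/\beta)\big)^{s-1}.$$
For $s=1$ the final bound is the one for $z_0$. Since $\log a(r)\sim\frac12\log\ell(r)$ as $r\to0$, the claim follows from \eqref{upper}.
\end{proof}

\end{document}
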